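\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Cyclic Series and Growth Rates for Riccati Solutions\\
of Discrete Painlev\'e Equations of Type $E_8^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\slshape Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
Murata, Sakai and Yoneda showed that, under one constraint on the
parameters, the discrete Painlev\'e equations with $E_8^{(1)}$ symmetry
have Riccati solutions governed by a linear difference equation.
We solve this equation in closed form when the step has finite order on
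the elliptic curve. The solutions are cyclic elliptic hypergeometric
sums attached to the roots of a quadratic equation on an isogenous
curve, and no terminating condition is needed. The construction extends
to every rank and diagonalizes the monodromy in all lattice directions.
From it we obtain the whole Lyapunov spectrum, in every rank, when the
multiples of the step are dense in finitely many circles. When they are
dense in the curve, the exponents of the Riccati solutions vanish.
The series are also given for the multiplicative and additive types.
\end{abstract}

\section{Introduction}

In Sakai's classification \cite{S}, a discrete Painlev\'e equation is a
translation in an affine Weyl group acting on a family of rational
surfaces. The largest symmetry, $E_8^{(1)}$, belongs to the elliptic
equation $dP(A_0^{(1)})$ and to its multiplicative and additive forms
$dP(A_0^{(1)*})$ and $dP(A_0^{(1)**})$. Murata, Sakai and Yoneda
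\cite{MSY} constructed Riccati solutions of these three equations. They
reduced them to linear equations of the second order and asked for
series solutions.

Kajiwara, Masuda, Noumi, Ohta and Yamada \cite{KMNOY} gave a particular
solution as a terminating elliptic hypergeometric series. Termination
costs a second constraint on the parameters, and the convergence of
non-terminating series is delicate \cite{KrS}. For general parameters
the linear equation is solved by elliptic hypergeometric integrals
\cite{Sp,R,N}. The integrals with more parameters satisfy linear
systems of higher rank \cite{RS} and occur in special solutions of the
higher analogues of $dP(A_0^{(1)})$ \cite{R}. These integral formulas
do not display the multipliers or the growth rates of the solutions.

In this paper we determine them. The answer depends on the closure of
the group generated by the step $\delta$ in the elliptic curve $E$, as
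in Table~\ref{tab}. We work with a linear system of arbitrary rank $m$.
The Riccati solutions of \cite{MSY} are the case $m=2$.

\begin{table}[htbp]
\caption{The three kinds of step}\label{tab}
\begin{center}
\begin{tabular}{l|l|c}
\hline
closure of $\Z\delta$ & result & rank\\
\hline
finite & basis of finite series, explicit multipliers & any\\
union of circles & explicit Lyapunov spectrum & any\\
$E$ & vanishing of the exponents & $2$\\
\hline
\end{tabular}
\end{center}
\end{table}

For steps of finite order, which are dense among all steps, the first
line answers the question of \cite{MSY} for the whole Riccati family
and without a second constraint. The other two lines are deduced from
it, and they need no Diophantine condition.

Several ideas come from earlier work. Koroteev and Smirnov \cite{KS}
described the monodromy of the $q$-difference equations of quiver
varieties at roots of unity by Bethe equations; see also \cite{EV}.
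Tarasov and Varchenko \cite{TV} constructed eigenvectors of
$p$-curvature for additive difference equations as finite sums based at
Bethe roots. Our series are an elliptic, very-well-poised counterpart
of theirs. Cyclic elliptic weights occur in the root of unity limit of
the elliptic beta integral \cite{BS}. Passing from periodic
approximants to a Lyapunov exponent is the method used in \cite{BJ}
for the almost Mathieu operator, and we rely on the continuity theorems
of \cite{AJS,P}.

Sect.~\ref{sec:ell} defines the linear system, identifies it with the
equation of \cite{MSY}, and solves it for steps of finite order
(Theorems~\ref{thm:series} and~\ref{thm:riccati}).

Sects.~\ref{sec:mul} and~\ref{sec:add} carry this solution over to the
two degenerate types.

Sect.~\ref{sec:inf} treats steps of infinite order
(Theorems~\ref{thm:spectrum} and~\ref{thm:dyn}).

\section{Elliptic type}\label{sec:ell}

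\subsection{Discrete Painlev\'e equation}

Let $E=\C/\Lambda$, with Weierstrass function $\wp$ and sigma function
$[x]$. We write
\begin{equation}\label{eq:pm}
[z\pm a]=[z+a][z-a]=[z]^2[a]^2\bigl(\wp(a)-\wp(z)\bigr).
\end{equation}
The equation $dP(A_0^{(1)})$ has parameters $b_1,\dots,b_8$, unknowns
$(f,g)\in\PP^1\times\PP^1$ and time shift $\bar t=t+\lambda$, where
$2\lambda=\sum b_i$. We call $\delta=2\lambda$ the \emph{step} and put
$\hat\Lambda=\Lambda+\Z\delta$.

Assume $b_1+b_3+b_5+b_7=0$. By \cite[Theorem 2]{MSY}, a solution of the
following system solves $dP(A_0^{(1)})$:
\begin{align}
&(f,g)\text{ lies on the $(1,1)$-curve through }
(\wp(t+b_i),\wp(t-b_i)),\quad i=1,3,5,\label{eq:R1}\\
&(f,\bar g)\text{ lies on the $(1,1)$-curve through }
(\wp(t+b_i),\wp(\bar t-b_i)),\quad i=4,6,8.\label{eq:R2}
\end{align}
These are the \emph{Riccati solutions}. We consider them on
$t\in t_0+\Z\lambda$. We suppose that $b_1,b_3,b_5$ are distinct modulo
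$\Lambda$, that $b_4,b_6,b_8$ are too, and that for $i\ne j$
\begin{equation}\label{eq:Nb}
b_i-b_j\notin\hat\Lambda\quad(i-j\text{ odd}),\qquad
2t_0+b_i+b_j\notin\hat\Lambda\quad(i-j\text{ even}).
\end{equation}
The three points in (\ref{eq:R1}), and those in (\ref{eq:R2}), then have
distinct first coordinates and distinct second coordinates. So both
curves are graphs of M\"obius transformations.

With $\beta=(b_2+b_7)/2$, define $u(t)\in\C^8$ by
\begin{equation}\label{eq:u}
\begin{gathered}
u_1=b_2-\beta+2t,\qquad u_2=b_2-\beta-2t,\\
(u_3,u_4,u_5)=-(\beta+b_1,\beta+b_3,\beta+b_5),\\
(u_6,u_7,u_8)=(\beta+b_4,\beta+b_6,\beta+b_8).
\end{gathered}
\end{equation}
Then $\sum u_j=\delta$ and $u(\bar t)=u(t)+\delta(e_1-e_2)$, where the
$e_j$ are the unit vectors. The 28 conditions (\ref{eq:Nb}) become
\begin{equation}\label{eq:N}
u_i+u_j\notin\hat\Lambda\qquad(i\ne j).
\end{equation}

\subsection{Linear equation}

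Let $V_k$ be the space of even entire functions with the same
quasi-periodicity as $[z]^{2k}$. Its elements are $[z]^{2k}$ times the
polynomials in $\wp(z)$ of degree at most $k$. Put $n=2m+4$ and
\[
Q=\Bigl\{v\in\Z^n:\ \sum v_j=0\Bigr\},\qquad
\mathcal O(G)=\frac{G(z)-G(-z)}{[2z]}.
\]
For $a\in\C^n$ with $\sum a_j=0$, set
\begin{equation}\label{eq:chi}
\chi_a(z)=\mathcal O\Bigl(\prod_j[z+a_j]\Bigr)
=\frac{\prod_j[z+a_j]-\prod_j[z-a_j]}{[2z]}.
\end{equation}
The numerator is odd and has the quasi-periodicity of $[z]^n$, so it
vanishes on $\frac12\Lambda$. Hence
\begin{equation}\label{eq:value}
\chi_a\in V_m,\qquad \chi_a(a_j)=\prod_{i\ne j}[a_i+a_j].
\end{equation}
For $m=0$ this says that $\chi_a$ is the constant
$-[a_1+a_2][a_1+a_3][a_2+a_3]$. The quasi-periodicity of $[x]$ also
gives the following.
\begin{itemize}
\item[(P)] Replacing $a$ by $a+\omega v$, with $\omega\in\Lambda$ and
$v\in Q$, multiplies both products in (\ref{eq:chi}) by the same
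constant, and each $[z\pm a_j]$ by a constant. These constants are
exponentials of affine functions of $a$.
\end{itemize}

Now let $m\ge2$, and let $u\in\C^n$ satisfy $\sum u_j=\delta$ and
(\ref{eq:N}). The unknown of our \emph{linear system} is a family of
linear forms $\Psi_\nu\in V_{m-1}^*$, $\nu\in Q$. For each $\nu\in\Z^n$
with $\sum\nu_j=-1$, put $a=u+\delta\nu$. We require that there be
$\Phi\in V_m^*$ with
\begin{equation}\label{eq:lin}
\Phi(\chi_a)=0,\qquad
\Psi_{\nu+e_j}(\phi)=\Phi\bigl([z\pm a_j]\phi\bigr)
\quad(1\le j\le n,\ \phi\in V_{m-1}).
\end{equation}
This is a form of the contiguity relations of the integrals in
\cite{RS}, but no property of those integrals will be used.

Multiplication by $[z\pm a_j]$ maps $V_{m-1}$ onto the elements of $V_m$
that vanish at $a_j$. Since $\chi_a(a_j)\ne0$, it induces an isomorphism
$\iota_j\colon V_{m-1}\to V_m/\C\chi_a$. Thus (\ref{eq:lin}) means
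\[
\Psi_{\nu+e_i}=A_{e_i-e_j}(a+\delta e_j)\,\Psi_{\nu+e_j},\qquad
A_{e_i-e_j}(a+\delta e_j)\Psi:=\Psi\circ\iota_j^{-1}\circ\iota_i .
\]
In particular, a solution is determined by $\Psi_0$. The matrix
$A_{e_i-e_j}$ becomes entire in $a$ after multiplication by
$\chi_a(a_j)$.

\begin{prop}\label{prop:link}
Let $m=2$ and let $u=u(t)$ be given by (\ref{eq:u}). The nonzero
solutions of $\Psi(\bar t)=A_{e_1-e_2}(u(t))\Psi(t)$, up to a constant
factor, correspond bijectively to the Riccati solutions by
\begin{equation}\label{eq:fg}
\begin{aligned}
\frac{f-\wp(t+b_1)}{f-\wp(t+b_3)}
&=\frac{[t+b_3]^2}{[t+b_1]^2}\,
\frac{[u_1+u_4][u_4+u_5]}{[u_1+u_3][u_3+u_5]}\,
\frac{\Psi([z\pm u_3])}{\Psi([z\pm u_4])},\\
\frac{g-\wp(t-b_1)}{g-\wp(t-b_3)}
&=\frac{[t-b_3]^2}{[t-b_1]^2}\,
\frac{[u_2+u_4][u_4+u_5]}{[u_2+u_3][u_3+u_5]}\,
\frac{\Psi([z\pm u_3])}{\Psi([z\pm u_4])}.
\end{aligned}
\end{equation}
At a pole of $\wp$, the squared factors are first moved to the left.
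\end{prop}

\begin{proof}
Identify $\PP(V_1)$ with $\PP^1$ by $[z\pm\eta]\leftrightarrow\wp(\eta)$.
For $i=1,2$ put $s_i=\frac12(u_i+u_3+u_4+u_5)$, so that $s_1=t-\beta$ and
$s_2=-t-\beta$. Define
\[
S_i\psi=\mathcal O\bigl([z+u_i][z+u_3][z+u_4][z+u_5]\,\psi(z-s_i)\bigr),
\qquad\psi\in V_1 .
\]
(These are Sklyanin's difference operators in the form used in
\cite{Ro}.) For $\psi=[z\pm\eta]$ the result is a function
(\ref{eq:chi}) with six parameters, so $S_i$ maps $V_1$ to $V_1$. If
$\eta=s_i-u_3$, the even factor $[z\pm u_3]$ comes out of $\mathcal O$,
and the case $m=0$ of (\ref{eq:value}) gives
\begin{equation}\label{eq:S}
S_i[z\pm(s_i-u_3)]=-[u_i+u_4][u_i+u_5][u_4+u_5]\,[z\pm u_3].
\end{equation}
The same holds with $3,4,5$ permuted. As $\wp(u_3)\ne\wp(u_4)$, the map
$S_i$ is invertible.

Define $f,g\in\PP^1$ by $S_1f=S_2g=\ker\Psi$. For $j=3,4,5$ and the
corresponding $b=b_1,b_3,b_5$, we have $s_1-u_j=t+b$ and $s_2-u_j=b-t$.
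So $S_1^{-1}S_2$ sends $\wp(t-b)$ to $\wp(t+b)$, which is (\ref{eq:R1}).
The function $\xi\mapsto\Psi\bigl(S_1([z]^2(\xi-\wp(z)))\bigr)$ is
affine, with its zero at $\xi=f$. Evaluating it at $\wp(t+b_1)$ and
$\wp(t+b_3)$ by (\ref{eq:pm}) and (\ref{eq:S}) gives the first formula
in (\ref{eq:fg}). The second follows in the same way.

Next put $a=u(t)-\delta e_2$, so that $a_1=u_1(t)$ and
$a_2=u_2(\bar t)$. The linear equation gives
$\iota_2S_1(t)f=\iota_1S_2(\bar t)\bar g$ in $\PP(V_2/\C\chi_a)$.
Let $\{k,l,l'\}=\{6,7,8\}$, $b=a_k-\beta$ and
$G=[z+a_k]\prod_{j=1}^5[z+a_j]$. With $\bar s_2=s_2(\bar t)$ we have
$t+b=a_k+s_1$ and $b-\bar t=a_k+\bar s_2$. Therefore
\begin{align*}
[z\pm a_2]\,S_1(t)[z\pm(t+b)]
&=\mathcal O\bigl(G\cdot[z-a_2][z-a_k-2s_1]\bigr),\\
[z\pm a_1]\,S_2(\bar t)[z\pm(\bar t-b)]
&=\mathcal O\bigl(G\cdot[z-a_1][z-a_k-2\bar s_2]\bigr),\\
\chi_a&=\mathcal O\bigl(G\cdot[z+a_l][z+a_{l'}]\bigr).
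\end{align*}
Each factor beside $G$ has the form $[z+\alpha][z+\alpha']$ with
$\alpha+\alpha'=a_l+a_{l'}$. Such products span a space of dimension
two, so the three left sides are linearly dependent. The first two are
nonzero modulo $\chi_a$, hence proportional modulo $\chi_a$. Thus the
M\"obius map $f\mapsto\bar g$ sends $\wp(t+b)$ to $\wp(\bar t-b)$ for
$b=b_4,b_6,b_8$. This is (\ref{eq:R2}). The correspondence is bijective
because it is so at $t=t_0$.
\end{proof}

\subsection{Series solution}

Suppose that $\delta$ has finite order $N$ in $E$. Then $\hat\Lambda$ is
a lattice. Denote its sigma function by $\br x$ and its Weierstrass
function by $\hat\wp$. For $a=u+\delta\nu$ with $\sum\nu_j=-1$, put
\begin{equation}\label{eq:bethe}
\hat\chi(z)=\frac{\prod_j\br{z+a_j}-\prod_j\br{z-a_j}}{\br{2z}},\qquad
B(z)=\prod_j\frac{\br{z+a_j}}{\br{z-a_j}}.
\end{equation}
By (P) for $\hat\Lambda$, neither $B$ nor the zeros of $\hat\chi$ depend
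on $\nu$. By (\ref{eq:value}) and (\ref{eq:N}), $\hat\chi(\pm u_j)\ne0$.
So $\hat\chi$ has $2m$ zeros $\pm\zeta_1,\dots,\pm\zeta_m$ modulo
$\hat\Lambda$, and $B=1$ at each of them. We call them the \emph{Bethe
roots}.

Define $[x]_k$ for $k\in\Z$ by $[x]_0=1$ and
$[x]_{k+1}=[x+k\delta][x]_k$. For a Bethe root $\zeta$, put
\begin{equation}\label{eq:series}
\Psi^\zeta_\nu(\phi)=\sum_{k=0}^{N-1}[2\zeta+2k\delta]\,
\phi(\zeta+k\delta)\prod_{j=1}^n
\frac{[\zeta+u_j]_{k+\nu_j}}{[\zeta+\delta-u_j]_{k-\nu_j}} .
\end{equation}
All the factorials are finite and nonzero, since
$\zeta\pm u_j\notin\hat\Lambda$.

\begin{thm}\label{thm:series}
Let $\delta$ have order $N$, and let $u$ satisfy (\ref{eq:N}).
\begin{enumerate}
\item[(i)] For each Bethe root $\zeta$, the family $\Psi^\zeta$ solves
(\ref{eq:lin}).
\item[(ii)] For $\nu,v\in Q$ there is a constant $c\ne0$, independent of
$\zeta$, such that
\[
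\Psi^\zeta_{\nu+Nv}=c\,\mu_v(\zeta)\,\Psi^\zeta_\nu,\qquad
\mu_v(z)=\prod_{j=1}^n\bigl(\br{z+u_j}\br{z-u_j}\bigr)^{v_j}.
\]
\item[(iii)] If the $2m$ zeros of $\hat\chi$ are simple and the $u_j$ are
not all congruent modulo $\hat\Lambda$, then
$\Psi^{\zeta_1},\dots,\Psi^{\zeta_m}$ form a basis of solutions.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that, for $\sum a_j=0$,
\begin{equation}\label{eq:norm}
\prod_{k=0}^{N-1}B_0(z+k\delta)=B(z),\qquad
B_0(z)=\prod_j\frac{[z+a_j]}{[z-a_j]} .
\end{equation}
By continuity we may assume that no $a_j$ lies in $\frac12\hat\Lambda$.
The function $B_0$ is $\Lambda$-periodic, so both sides are
$\hat\Lambda$-periodic, and they have the same divisor. We have
$B_0(z)B_0(-z)=1$, and $B_0=1$ on $\frac12\Lambda$. Pairing $k$ with
$-k$ modulo $N$ shows that the left side equals $1=B(0)$ at $z=0$. This
proves (\ref{eq:norm}).

Write $z_k=\zeta+k\delta$, and let $W_\nu(k)$ be the product over $j$ in
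(\ref{eq:series}), for any $\nu\in\Z^n$. With $a=u+\delta\nu$,
\begin{equation}\label{eq:W}
\frac{W_{\nu+e_j}(k)}{W_\nu(k)}=[z_k\pm a_j],\qquad
\frac{W_\nu(k+1)}{W_\nu(k)}=\prod_j\frac{[z_k+a_j]}{[z_{k+1}-a_j]} .
\end{equation}

(i) Let $\sum\nu_j=-1$ and put
$\Phi(\psi)=\sum_{k=0}^{N-1}[2z_k]W_\nu(k)\psi(z_k)$. The first relation
in (\ref{eq:W}) gives
$\Psi^\zeta_{\nu+e_j}(\phi)=\Phi([z\pm a_j]\phi)$. Put
$H_k=W_\nu(k)\prod_j[z_k-a_j]$. The second relation gives
\[
H_{k+1}=B_0(z_k)H_k,\qquad [2z_k]W_\nu(k)\chi_a(z_k)=H_{k+1}-H_k .
\]
Hence $\Phi(\chi_a)=H_N-H_0=(B(\zeta)-1)H_0=0$.

(ii) By (\ref{eq:W}), $W_{\nu+v}(k)=R_{\nu,v}(z_k)W_\nu(k)$, where
\[
R_{\nu,v}(z)=\prod_j
\frac{\prod_{0\le l<v_j}[z\pm(a_j+l\delta)]}
{\prod_{v_j\le l<0}[z\pm(a_j+l\delta)]} .
\]
This function does not involve $\zeta$. For $v\in Q$ it is a rational
function of $\wp(z)$. The functions $R_{\nu,Nv}$ and $\mu_v$ have the
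same divisor on $E$, so $R_{\nu,Nv}=c\mu_v$. Since $\mu_v$ is
$\hat\Lambda$-periodic, every term of (\ref{eq:series}) is multiplied by
$c\mu_v(\zeta)$.

(iii) The points $\pm\zeta_r$ are distinct modulo $\hat\Lambda$. So the
$mN$ points $z_{rk}=\zeta_r+k\delta$, $0\le k<N$, have distinct values
of $\wp$, and $[2z_{rk}]\ne0$. Choose $i,j$ with
$u_i-u_j\notin\hat\Lambda$ and put $R_l=R_{0,l(e_i-e_j)}$. As a function
of $\wp(z)$, $R_l$ has exactly the $l$ poles
$\wp(u_j-\delta),\dots,\wp(u_j-l\delta)$, counted with multiplicity.
None cancels, because $u_i\pm u_j\notin\hat\Lambda$. Thus
$R_0,\dots,R_{mN-1}$ are a basis of the rational functions having at
most the poles of $R_{mN-1}$. By interpolation, the square matrix
$(R_l(z_{rk}))$ is invertible.

Suppose $\sum_rc_r\Psi^{\zeta_r}_0=0$. By (i), the same combination
vanishes for every $\nu$. Take $\nu=l(e_i-e_j)$ and $\phi=[z]^{2m-2}$.
Writing $W^{(r)}$ for the weight belonging to $\zeta_r$, we get
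\[
\sum_{r,k}c_r\,[2z_{rk}]\,[z_{rk}]^{2m-2}\,W_0^{(r)}(k)\,R_l(z_{rk})=0
\qquad(0\le l<mN).
\]
It follows that all $c_r$ vanish. Since a solution is determined by
$\Psi_0$, we have a basis.
\end{proof}

\begin{cor}\label{cor:mono}
For every step $\delta$ and every $u$ satisfying (\ref{eq:N}), the
solutions of (\ref{eq:lin}) form a space of dimension $m$. So
$A_v(u)\colon\Psi_0\mapsto\Psi_v$ is defined for all $v\in Q$. If
$\delta$ has order $N$, the eigenvalues of $A_{Nv}(u)$ are
$c\mu_v(\zeta_1),\dots,c\mu_v(\zeta_m)$ for some $c\neq0$.
\end{cor}

\begin{proof}
For $a=(x_1,-x_1,\dots,x_m,-x_m,a')$ with general $x_r$ and general
$a'\in\C^4$ of sum zero, $\hat\chi$ is a nonzero multiple of
$\prod_r\br{z+x_r}\br{z-x_r}$ and has simple zeros. So for fixed
$\delta$ of finite order, the hypotheses of (iii) fail only on a proper
analytic subset. Steps of finite order are dense, so these hypotheses
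hold on a dense set of $u\in\C^n$, where $\delta=\sum u_j$.

On this set, the product of the matrices $A_{e_i-e_j}$ around any closed
path in $Q$ is the identity. By continuity it is the identity whenever
(\ref{eq:N}) holds. Likewise, the eigenvalues of $A_{Nv}(u)$ are the
$R_{0,Nv}(\zeta_r)$ under the hypotheses of (iii), and hence under
(\ref{eq:N}) alone.
\end{proof}

For $m=2$, Proposition~\ref{prop:link} and Theorem~\ref{thm:series}
give the following at once.

\begin{thm}\label{thm:riccati}
Let $2\lambda$ have order $N$, and let $u=u(t_0)$ satisfy (\ref{eq:N})
and the hypotheses of Theorem~\ref{thm:series}(iii). Then the Riccati
solutions of $dP(A_0^{(1)})$ are exactly those given by (\ref{eq:fg})
with
\[
\Psi(t_0+l\lambda)=c_1\Psi^{\zeta_1}_{l(e_1-e_2)}
+c_2\Psi^{\zeta_2}_{l(e_1-e_2)},\qquad (c_1:c_2)\in\PP^1 .
\]
Here $\hat\wp(\zeta_1),\hat\wp(\zeta_2)$ are the roots of
$\hat\chi(z)/\br z^4$, a quadratic polynomial in $\hat\wp(z)$. In $N$
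steps, the first term gains over the second the factor
\[
\frac{\mu_{e_1-e_2}(\zeta_1)}{\mu_{e_1-e_2}(\zeta_2)}=
\frac{(\hat\wp(\zeta_1)-\hat\wp(u_1))(\hat\wp(\zeta_2)-\hat\wp(u_2))}
{(\hat\wp(\zeta_1)-\hat\wp(u_2))(\hat\wp(\zeta_2)-\hat\wp(u_1))} .
\]
\end{thm}

\begin{rem}
A terminating series starts at $\zeta=u_j$, and both boundary terms in
the proof of (i) are made to vanish by a constraint on $u$. In
(\ref{eq:series}) the two boundary terms cancel each other. This is a
condition on $\zeta$, and $u$ remains free.
\end{rem}

\section{Multiplicative type}\label{sec:mul}

Take $\Lambda=\Z$ and $[x]=\sin\pi x$, and replace $\wp(x)$ by
$X(x)=2\cos2\pi x$. In the variables $e^{2\pi it}$, $e^{2\pi ib_j}$ and
$e^{2\pi i\lambda}$, the system (\ref{eq:R1}), (\ref{eq:R2}) becomes the
Riccati system of $dP(A_0^{(1)*})$ in \cite[Theorem 5]{MSY}.

\begin{thm}\label{thm:mul}
Let $e^{2\pi i\delta}$ be a primitive $N$-th root of unity, and put
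$\br x=\sin N\pi x$. Then Proposition~\ref{prop:link} and
Theorem~\ref{thm:series} hold, with the squared factors omitted from
(\ref{eq:fg}). In (iii) it is assumed that $\hat\chi$ has $2m$ distinct
zeros modulo $\hat\Lambda$.
\end{thm}

\begin{proof}
Let $V_k$ be the polynomials of degree at most $k$ in $X(z)$. Formula
(\ref{eq:pm}) is replaced by $[z\pm a]=\frac14(X(a)-X(z))$, which
accounts for the omitted factors. The extreme Fourier modes cancel in
the numerator of (\ref{eq:chi}), so $\chi_a\in V_m$. The products
$[z+\alpha][z+\alpha']$ with $\alpha+\alpha'$ fixed lie in the span of
$1$ and $\cos\pi(2z+\alpha+\alpha')$. Finally,
$\prod_{k=0}^{N-1}[x+k\delta]$ is a constant multiple of $\br x$. This
gives (\ref{eq:norm}) and $R_{\nu,Nv}=c\mu_v$ directly. The rest of the
two proofs is unchanged.
\end{proof}

\section{Additive type}\label{sec:add}

Take $\Lambda=0$ and $[x]=x$, and replace $\wp(x)$ by $x^2$. We obtain
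the Riccati system of $dP(A_0^{(1)**})$ in \cite[Theorem 8]{MSY}. A
nonzero step now has finite order only in positive characteristic,
which is the setting of \cite{TV}.

\begin{thm}
Over an algebraically closed field of characteristic $p>2$, and for
$\delta\ne0$, the conclusion of Theorem~\ref{thm:mul} holds with $N=p$
and $\br x=x^p-\delta^{p-1}x$.
\end{thm}

\begin{proof}
Let $V_k$ be the even polynomials of degree at most $2k$. We have
$[z\pm a]=z^2-a^2$. The numerator of (\ref{eq:chi}) is odd of degree at
most $n-3$, so $\chi_a\in V_m$. The products $(z+\alpha)(z+\alpha')$
with $\alpha+\alpha'$ fixed differ by constants, and
$\prod_{k=0}^{p-1}(x+k\delta)=\br x$. These are the four facts used in
the preceding proof.
\end{proof}

\section{Steps of infinite order}\label{sec:inf}

We return to the elliptic type and scale $\Lambda$ to $\Z+\Z\tau$. We
take for $[x]$ the odd Jacobi theta function. This changes $A_v(u)$
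only by a scalar factor, and makes $A_v(u+xv)$ periodic in $x$ with
period $1$. Riccati solutions do not depend on scalar factors. So for
$v\in Q$ we define the \emph{exponents} by
\begin{equation}\label{eq:L}
L_i=\lim_{k\to\infty}\frac1k\log
\frac{\sigma_i\bigl(A_{kv}(u+xv)\bigr)}{|\det A_{kv}(u+xv)|^{1/m}}
\qquad(1\le i\le m),
\end{equation}
where $\sigma_1\ge\dots\ge\sigma_m$ are the singular values.

We use three known results. They concern an analytic matrix function
$A$ on a torus, a translation $\alpha$, and the Lyapunov exponents
\[
\lim_{k\to\infty}\frac1k\int\log
\sigma_i\bigl(A(x+(k-1)\alpha)\cdots A(x)\bigr)\,dx .
\]
\begin{itemize}
\item[(A)] On $\R/\Z$, these exponents are jointly continuous in
$(\alpha,A)$ at every point with $\alpha$ irrational
\cite[Theorem 1.5]{AJS}.
\item[(B)] On $\R/\Z$, let $\alpha$ be irrational and let $A$ be
$2\times2$ with distinct exponents. There is a dominated invariant
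splitting into two lines if and only if the top exponent of
$A(\cdot+iy)$ is affine in $y$ near $0$. The splitting is then analytic
\cite[Theorem 1.2 and Sect.~3]{AJS}.
\item[(C)] On a two-dimensional torus, let $A$ be $2\times2$ with
$\det A\not\equiv0$. The difference of the two exponents is jointly
continuous in $(\alpha,A)$ at every point where $\Z\alpha$ is dense
\cite[Theorem 1.1]{P}.
\end{itemize}
Convergence of $A$ means uniform convergence on a complex neighbourhood
of the torus.

\subsection{Lyapunov spectrum}

Suppose that the closure of $\Z\delta$ in $E$ has dimension one. In a
suitable basis of $\Lambda$,
\[
\delta=\delta_0+\frac KM\tau,\qquad
\delta_0\in\R\setminus\mathbb Q,\quad M\ge1,\quad\gcd(K,M)=1 .
\]
By (P), $A_{kMv}(u+xv)$ is a scalar multiple of the $k$-th iterate of
\begin{equation}\label{eq:cocycle}
x\mapsto A_{Mv}(u+xv)\quad\text{over the rotation $M\delta_0$ of }\R/\Z .
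\end{equation}
After its denominators are cleared, this matrix is analytic, and by
(\ref{eq:N}) its determinant is not identically zero. So the limits
(\ref{eq:L}) exist and are constant for almost every real $x$. They are
the Lyapunov exponents of (\ref{eq:cocycle}), minus their mean, divided
by $M$.

Put $T=\im\tau/M$, and write $\im u_j\equiv\epsilon_j\rho_j\pmod T$ with
$\epsilon_j=\pm1$ and $0\le\rho_j\le T/2$. Then
$\sum\epsilon_j\rho_j=\kappa T$ for an integer $\kappa$. With
$y_+=\max(y,0)$, define
\[
d=\sum_j\epsilon_j-2\kappa,\qquad
F(y)=d\,y-\sum_j\epsilon_j(y-\rho_j)_+\quad(0\le y\le T/2).
\]
The integer $d$ is even, and $F(0)=F(T/2)=0$.

Call $u$ \emph{generic} if the $\rho_j$ are distinct and lie in
$(0,T/2)$, and $F(\rho_j)\ne0$ for all $\rho_j$ other than the smallest
and the largest. Each such $F(\rho_j)$ is a linear form that involves
the smallest $\rho$ and not the largest. So only a locally finite
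family of real hyperplanes is excluded. For generic $u$, list the
following \emph{heights}:
\begin{itemize}
\item[(a)] $0$, taken $(|d|/2-1)_+$ times, and $T/2$, taken
$(|\kappa|-1)_+$ times;
\item[(b)] each isolated zero $h$ of $F$ in $(0,T/2)$, taken $|F'(h)|$
times;
\item[(c)] each $\rho_j$ with $\epsilon_jF(\rho_j)<0$, taken once.
\end{itemize}
Set $\gamma_j(h)=(h-\rho_j)_+$ for $h\ne\rho_j$, and
$\gamma_j(\rho_j)=-|F(\rho_j)|$.

\begin{thm}\label{thm:spectrum}
For generic $u$ there are exactly $m$ heights $h_1,\dots,h_m$. For every
$v\in Q$, the exponents $L_1,\dots,L_m$ are, up to order, the numbers
\[
\ell_r-\frac1m\sum_{s=1}^m\ell_s,\qquad\text{where}\quad
\ell_r=\frac{2\pi}M\sum_{j=1}^nv_j\,\gamma_j(h_r).
\]
At any other $u$ satisfying (\ref{eq:N}), the exponents are the limits
of those at generic points.
\end{thm}

\begin{proof}
The last assertion follows from (A) after clearing denominators. Let
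$u$ be generic. Then (\ref{eq:cocycle}) is holomorphic and invertible
near $\R$.

\emph{Approximation.} For a large prime $q$, replace $\delta_0$ by
$\lfloor q\delta_0\rfloor/q$, and move $u_n$ by the same real amount.
The new step has order $N=qM$, and
$\hat\Lambda=\frac1q\Z+\frac\tau M\Z$. The cocycle (\ref{eq:cocycle})
now has period $q$. By Corollary~\ref{cor:mono}, its exponents at a
point $x$ are the numbers $q^{-1}\log|\mu_v(\zeta_r)|$ formed for
$u+xv$, up to a common summand. By (A), it suffices to show that, up to
a common summand, these tend to the $M\ell_r$ uniformly in $x$. The
estimates below use only imaginary parts of the parameters, so they are
uniform in $x$.

Put $w=e^{2\pi iqz}$, $P=e^{2\pi iq\tau/M}$ and
$\vartheta(w)=\prod_{k\ge0}(1-P^kw)(1-P^{k+1}/w)$. With $a$ as in
(\ref{eq:bethe}), let $\xi_j$ be the element of
$e^{2\pi iq\epsilon_ja_j}P^{\Z}$ of modulus $e^{-2\pi q\rho_j}$. Then
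$\prod_j\xi_j^{\epsilon_j}=P^\kappa$, and
\[
B=w^{-d}\prod_j
\Bigl(\frac{\vartheta(\xi_jw)}{\vartheta(\xi_j/w)}\Bigr)^{\epsilon_j},
\qquad
\mu_v=C\prod_j\bigl(\vartheta(\xi_jw)\vartheta(\xi_j/w)\bigr)^{v_j}
\]
with $C$ independent of $z$. Indeed, the right sides are invariant
under $w\mapsto Pw$ and have the required divisors, and the first
equals $1$ at $w=1$. Hence, uniformly for $0\le\im z\le T/2$,
\begin{equation}\label{eq:asy}
\begin{aligned}
B&=(1+o(1))\,w^{-d}\prod_j(1-\xi_j/w)^{-\epsilon_j},\\
\mu_v&=(1+o(1))\,C\prod_j(1-\xi_j/w)^{v_j}.
\end{aligned}
\end{equation}

\emph{Position of the Bethe roots.} Choose the $\zeta_r$ with
$0\le\im\zeta_r\le T/2$. Fix $y\in(0,T/2)$, different from all $\rho_j$,
with $F(y)\ne0$. On the circle $|w|=e^{-2\pi qy}$, (\ref{eq:asy}) shows
that $|B|=(1+o(1))e^{2\pi qF(y)}$ and that $B$ has winding number
$-F'(y)$. We also have $B(1/w)=1/B(w)$. So $B$ is large on one boundary
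circle of the annulus $|\im z|<y$ and small on the other. By the
argument principle, for large $q$ the number of zeros of $B-1$ in this
annulus minus the number of poles is $|F|'(y)$.

There is one pole for each $\rho_j<y$. The zeros are $w=\pm1$, which
come from $\br{2z}$, and the points $\pm\zeta_r$ with $\im\zeta_r<y$.
The number of such $r$ is therefore
\[
\mathcal N(y)=\tfrac12\bigl(\#\{j:\rho_j<y\}+|F|'(y)\bigr)-1 .
\]
At a zero of type (b), $\mathcal N$ jumps by $|F'|$. At a point $\rho_j$
with $F(\rho_j)\ne0$, it jumps by
$\frac12(1-\epsilon_j\operatorname{sgn}F(\rho_j))$, which gives (c).

If $d\ne0$, the initial value of $\mathcal N$ is $|d|/2-1$. If $d=0$,
then $F$ vanishes up to the smallest $\rho_j$, and $\mathcal N=0$ just
to the right of it. If $\kappa\ne0$, the final value is $m+1-|\kappa|$.
If $\kappa=0$, then $F$ vanishes beyond the largest $\rho_j$, and
$\mathcal N=m$ just to the left of it. By genericity, $F$ vanishes on no
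other interval. So the list has $m$ members and, after reordering,
$\im\zeta_r\to h_r$.

\emph{Size of the multipliers.} Let $w_r=e^{2\pi iq\zeta_r}$. If
$h_r\ne\rho_j$, then
\[
\frac1{2\pi q}\log|1-\xi_j/w_r|\longrightarrow(h_r-\rho_j)_+ .
\]
If $h_r=\rho_j$, insert these limits for the other indices into the
equation $B(\zeta_r)=1$, using (\ref{eq:asy}). The same quantity is then
seen to tend to $\epsilon_jF(\rho_j)=-|F(\rho_j)|$. In both cases the
limit is $\gamma_j(h_r)$. The second formula in (\ref{eq:asy}) now gives
$q^{-1}\log|\mu_v(\zeta_r)/C|\to M\ell_r$.
\end{proof}

\subsection{Riccati solutions of $dP(A_0^{(1)})$}

For $m=2$, put $L=L_1-L_2$. If $u=u(t)$ and $v=e_1-e_2$, then
$u+xv=u(t+x/2)$, and $L$ measures how fast Riccati solutions approach
one another.

\begin{thm}\label{thm:dyn}
Let $m=2$.
\begin{enumerate}
\item[(i)] Let $\delta$ be real and irrational, let $u(t_0)$ be generic,
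and suppose $L>0$ for $v=e_1-e_2$. Then there are two Riccati solutions
$(f^\pm,g^\pm)$ that are analytic on $t_0+\R$ and have period $1$. For
any other Riccati solution on $t_0+\Z\lambda$, the spherical distance
from $(f^+,g^+)$ after $k$ steps is $e^{-(L+o(1))k}$.
\item[(ii)] Let $\Z\delta$ be dense in $E$, and let $u$ satisfy
(\ref{eq:N}). Then for every $v\in Q$ the limits (\ref{eq:L}) vanish for
almost every $x\in\C$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Near a generic point, the heights and the $\ell_r$ are affine in
$\im u$. The determinant of (\ref{eq:cocycle}) has no zero or pole near
$\R$, so the mean of its log-modulus over $\R+iy$ is affine in $y$. By
(B) there is an analytic dominated splitting. Its two lines give
$(f^\pm,g^\pm)$ by Proposition~\ref{prop:link}. An irrational rotation
is uniquely ergodic, so the growth rates on the two lines are attained
uniformly, and they differ by $L$. The M\"obius maps $S_1,S_2$ are
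continuous and periodic on $t_0+\R$, so they do not change the rate.

(ii) Clear the denominators of $A_v$ by factors $[u_i+u_j+l\delta]$ to
obtain a matrix $\tilde A$ that is entire in $u$. By (P), the shift
$x\mapsto x+1$ multiplies $\tilde A(u+xv)$ by a sign. The shift
$x\mapsto x+\tau$ multiplies it by a scalar whose log-modulus is affine
in $\im x$ and $\im u$. Multiply $\tilde A(u+xv)$ by the complex
conjugate of one of its nonzero entries, and by the exponential of a
real quadratic polynomial in $\im x$ chosen to cancel the squared
modulus of this scalar. The result is a real-analytic matrix on $E$ that
depends continuously on $u$. By (\ref{eq:N}), its determinant is not
identically zero. So (C) applies.

Write $\delta=\delta_0+\delta_1\tau$ with $\delta_0,\delta_1$ real. Both
are irrational. Approximate $\delta_1$ by reduced fractions $K/M$, so
that $M\to\infty$. Approximate $u$ by points $u'$ that are generic for
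the step $\delta_0+K\tau/M$. Then $u'+xv$ is generic for almost every
$x\in\C$. Since $|F'|\le2n$, we have $|\gamma_j|\le nT$.
Theorem~\ref{thm:spectrum} therefore bounds the difference of the
exponents by a constant multiple of $T/M=\im\tau/M^2$, uniformly in $x$.
By (C), the difference is zero for the step $\delta$. By ergodicity, the
limits (\ref{eq:L}) vanish almost everywhere.
\end{proof}

\begin{rem}
Genericity cannot be dropped in (i). Take $M=1$,
$\epsilon_1=\epsilon_2=-1$ and $\epsilon_3=\dots=\epsilon_8=1$. Let
$\rho_1=\rho-y$ and $\rho_2=\rho+y$, where $\rho>0$ is small and
$y=2\im t$. Let $\rho_3,\dots,\rho_8$ be distinct points of $(\rho,T/2)$
with sum $T+2\rho$. For small $y\ne0$ we have $\kappa=1$, $d=2$ and
$F>0$ on $(0,T/2)$. The heights are $\rho_1$ and $\rho_2$, and
Theorem~\ref{thm:spectrum} gives
\[
L=8\pi(\rho+|y|).
\]
For real $t$, the matrix (\ref{eq:cocycle}) is invertible and $L>0$, but
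by (B) there is no dominated splitting. A continuous invariant line
would make the cocycle triangular, and hence dominated by unique
ergodicity. So no Riccati solution is continuous and $1$-periodic on
$\R$. Oseledets' theorem still gives a measurable one that, for almost
every initial time, attracts all solutions but one. This is a strange
non-chaotic attractor of the kind found by Herman \cite{H}.
\end{rem}

\section{Discussion}

For a step of finite order, the Riccati solutions are obtained from one
quadratic equation and two sums of $N$ terms. The same Bethe roots
control the growth of solutions for the other steps.

Three points remain open here. When Bethe roots collide,
Corollary~\ref{cor:mono} gives the multipliers, but we have not given a
basis. Theorem~\ref{thm:dyn}(ii) is limited to rank two because (C) is.
Finally, when all the exponents vanish, we have not decided whether the
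normalized matrices $A_{kv}$ stay bounded.

\begin{thebibliography}{99}

\bibitem{AJS}
A. Avila, S. Jitomirskaya and C. Sadel,
Complex one-frequency cocycles,
\textit{J. Eur. Math. Soc.}~\textbf{16} (2014), 1915--1935;
arXiv:1306.1605.

\bibitem{BS}
V. V. Bazhanov and S. M. Sergeev,
A master solution of the quantum Yang--Baxter equation and classical
discrete integrable equations,
\textit{Adv. Theor. Math. Phys.}~\textbf{16} (2012), 65--95.

\bibitem{BJ}
J. Bourgain and S. Jitomirskaya,
Continuity of the Lyapunov exponent for quasiperiodic operators with
analytic potential,
\textit{J. Stat. Phys.}~\textbf{108} (2002), 1203--1218.

\bibitem{EV}
P. Etingof and A. Varchenko,
$p$-curvature of periodic pencils of flat connections,
arXiv:2401.05652.

\bibitem{H}
M. R. Herman,
Une m\'ethode pour minorer les exposants de Lyapounov et quelques
exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de
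Moser sur le tore de dimension 2,
\textit{Comment. Math. Helv.}~\textbf{58} (1983), 453--502.

\bibitem{KMNOY}
K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta and Y. Yamada,
${}_{10}E_9$ solution to the elliptic Painlev\'e equation,
\textit{J. Phys. A}~\textbf{36} (2003), L263--L272.

\bibitem{KS}
P. Koroteev and A. Smirnov,
Quantum K-theory of quiver varieties at roots of unity,
arXiv:2412.19383.

\bibitem{KrS}
D. I. Krotkov and V. P. Spiridonov,
Infinite elliptic hypergeometric series: convergence and difference
equations, arXiv:2307.08002.

\bibitem{MSY}
M. Murata, H. Sakai and J. Yoneda,
Riccati solutions of discrete Painlev\'e equations with Weyl group
symmetry of type $E_8^{(1)}$,
\textit{J. Math. Phys.}~\textbf{44} (2003), 1396--1414;
arXiv:nlin/0210040.

\bibitem{N}
M. Noumi,
Remarks on $\tau$-functions for the difference Painlev\'e equations of
type $E_8$, arXiv:1604.06869.

\bibitem{P}
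M. Powell,
Continuity of the Lyapunov exponent for analytic multi-frequency
quasiperiodic cocycles, arXiv:2210.09285.

\bibitem{R}
E. M. Rains,
An isomonodromy interpretation of the hypergeometric solution of the
elliptic Painlev\'e equation (and generalizations),
\textit{SIGMA}~\textbf{7} (2011), 088.

\bibitem{RS}
E. M. Rains and V. P. Spiridonov,
Determinants of elliptic hypergeometric integrals,
\textit{Funct. Anal. Appl.}~\textbf{43} (2009), 297--311.

\bibitem{Ro}
H. Rosengren,
Sklyanin invariant integration,
\textit{Int. Math. Res. Not.} (2004), 3207--3232.

\bibitem{S}
H. Sakai,
Rational surfaces associated with affine root systems and geometry of
the Painlev\'e equations,
\textit{Comm. Math. Phys.}~\textbf{220} (2001), 165--229.

\bibitem{Sp}
V. P. Spiridonov,
Essays on the theory of elliptic hypergeometric functions,
\textit{Russian Math. Surveys}~\textbf{63} (2008), 405--472.

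\bibitem{TV}
V. Tarasov and A. Varchenko,
Eigenvectors of $p$-curvature for geometric difference equations,
arXiv:2609.21090.

\end{thebibliography}

\end{document}
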